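# The sharp almost sure Kolmogorov law for velocity fields with random Fourier signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Shvydkoy showed that randomizing the Fourier signs of an isotropic, Kolmogorov-normalized velocity field gives the exponents $p/3$ in expectation, for $p\ge3$. We determine how intermittent a single realization can be. For every square-integrable field and all $p,q>0$, their volume factor $V_{q,p}(\ell)$ is almost surely bounded below by an explicit function of $\ln\ln(1/\ell)$. The bound changes form at $\min(p,q)=2$, and one divergence-free field attains it for all $p,q$. The Kolmogorov law can fail for every $p<0$. For a nondegenerate power spectrum, however, we prove an almost sure local limit theorem for the increments, which gives the law in the exact range $p>-3$.

## 1. Setting and results

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, and let $\mathbb Z^3_+$ be the set of nonzero lattice points whose first nonzero coordinate is positive. Write a nonzero, mean-zero field $v\in L^2(\mathbb T^3;\mathbb R^3)$ as $v=\sum_{k\in\mathbb Z^3_+}2\operatorname{Re}(v_ke^{ik\cdot x})$. For a bounded real sequence $z$ put
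$$v^z=\sum_{k\in\mathbb Z^3_+}2z_k\operatorname{Re}(v_ke^{ik\cdot x}).$$
The random field of [CS] is $u=v^\theta$, where the $\theta_k$ are independent uniform signs.

Let $\mu$ be the uniform probability measure on $\mathbb T^3\times\mathbb S^2$. For $0<\ell<1$ set
$$\delta_\ell u(x,n)=u(x+\ell n)-u(x),\qquad S_p(\ell)=\int|\delta_\ell u|^p\,d\mu,\qquad \zeta_p(\ell)=\log_\ell S_p(\ell).$$
By Parseval's identity, $\sigma(\ell)=S_2(\ell)^{1/2}$ and $\zeta_2$ are deterministic. Put $X_\ell=\delta_\ell u/\sigma(\ell)$.

For $f\ge0$ with moments $m_p=\int f^p\,d\mu$, the *volume factors* of [CS] are
$$V_{q,p}=m_p\Big(\frac{m_p}{m_q}\Big)^{\frac p{q-p}}\quad(q\ne p),\qquad V_{p,p}=V_p=m_p\exp\Big(-\frac p{m_p}\int f^p\ln f\,d\mu\Big).$$
They are symmetric in $p,q$ and unchanged when $f$ is multiplied by a positive constant. Taking $f=|\delta_\ell u|$ defines $V_{q,p}(\ell)$ and the intermittency dimensions $D_{q,p}(\ell)=3-\log_\ell V_{q,p}(\ell)$ and $D_p=D_{p,p}$. The flatness $S_4/S_2^2$ equals $1/V_{4,2}$.

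### Previous results

For isotropic $v$ and $p\ge3$, under the normalization $\mathbb E\zeta_3=1$, Cheskidov and Shvydkoy [CS] proved
$$\frac p3+\frac{\ln\big(2^p\pi^{-1/2}\Gamma(\frac{p+1}2)\big)}{\ln\ell}\le\mathbb E\zeta_p\le p\Big(\frac13-\frac{2\ln2}{3\ln\ell}\Big).\tag{1}$$
Hence $\mathbb E\zeta_p\to p/3$. They also compute $D_p$ for the lower curve in (1), but this is not a bound on $D_p$ for the field. I know of no later improvement of (1).

The qualitative regularizing effect of random signs is classical, going back to Paley and Zygmund; see [K] and [EJV]. Khintchine's inequality and the Borel–Cantelli lemma already give some almost sure information, for instance $S_4/S_2^2=O((\ln\ln\frac1\ell)^2)$ along dyadic scales. This rate turns out not to be optimal.

When no few modes dominate, Salem and Zygmund [SZ] proved an almost sure central limit theorem for the values of random trigonometric polynomials. For scalar polynomials with a flat spectrum, Angst and Poly [AP] upgraded it to $L^1$ convergence of densities. Such convergence does not control negative moments. For arbitrary coefficients, Nazarov, Nishry and Sodin [NNS] proved that Rademacher Fourier series on the circle have all logarithmic moments.

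### New results

Write $L=\ln\ln(1/\ell)$. For $p,q>0$ define
$$\Phi_{q,p}(t)=\begin{cases}t^{-1},&\min(p,q)\le2,\\ t^{-\min(p,q)/2},&\min(p,q)>2,\ p\ne q,\\ t^{-p/2}\ln t,&p=q>2,\end{cases}\qquad \kappa_{q,p}=\max\Big(1,\frac{\min(p,q)}2\Big).$$

**Theorem 1 (universal law).** There are constants $c_{q,p},C_{q,p},C_p>0$, depending only on their indices, such that the following hold for every $v$.

(a) Almost surely, for all sufficiently small $\ell$ and all $p,q>0$,
$$c_{q,p}\,\Phi_{q,p}(L)\le V_{q,p}(\ell)\le1.\tag{2}$$
Consequently $S_4/S_2^2\le C\ln\ln(1/\ell)$, and
$$0\le3-D_{q,p}\le\frac{\kappa_{q,p}\ln L+C_{q,p}}{\ln(1/\ell)},\qquad \Big|\zeta_p-\frac p2\zeta_2\Big|\le\frac{|\frac p2-1|\ln L+C_p}{\ln(1/\ell)}.\tag{3}$$

(b) For every $\ell\in(0,1)$ and all $p,q>0$,
$$\mathbb E(3-D_{q,p})\le \frac{C_{q,p}}{\ln(1/\ell)},\qquad \mathbb E\Big|\zeta_p-\frac p2\zeta_2\Big|\le\frac{C_p}{\ln(1/\ell)}.$$

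In particular, $\mathbb E\zeta_3\to1$ is equivalent to $\zeta_2\to2/3$. In that case, almost surely $\zeta_p\to p/3$ for all $p>0$.

Part (b) extends (1), with unspecified constants, to all fields, all $p>0$, and the dimensions themselves. Part (a) is optimal for every pair $(q,p)$.

**Theorem 2 (sharpness).** There is a continuous divergence-free $v$ with $\zeta_2\to2/3$ such that almost surely, for all $p,q>0$,
$$0<\liminf_{\ell\to0}\frac{V_{q,p}(\ell)}{\Phi_{q,p}(L)}<\infty.$$
In particular, the coefficients $\kappa_{q,p}$ and $|\frac p2-1|$ in (3) cannot be lowered.

**Theorem 3 (failure at negative orders).** There is a continuous divergence-free $v$ with $\zeta_2\to2/3$ such that almost surely, for every $p<0$,
$$\liminf_{\ell\to0}\zeta_p(\ell)\le 2p/3<p/3.$$

Negative orders are recovered when the energy is spread over the modes. Suppose that, for some $0<h<1/2$,
$$|v_k|\le C|k|^{-3/2-h},\qquad \sum_{|k|\ge K}|e\cdot v_k|^2\ge cK^{-2h}\quad(K\ge1,\ e\in\mathbb S^2).\tag{H}$$
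The Kolmogorov spectrum corresponds to $h=1/3$. The matrix $\Gamma_{\ell,n}=\int_{\mathbb T^3}X_\ell\otimes X_\ell\,dx$, with normalized measure $dx$, is deterministic. Let $\gamma_\ell$ be the average over $n\in\mathbb S^2$ of the centered Gaussian densities with covariance $\Gamma_{\ell,n}$.

**Theorem 4 (local limit theorem).** Assume (H). Almost surely, for all sufficiently small $\ell$, the law of $X_\ell$ under $\mu$ has a continuous density $\rho_\ell$, and
$$\lim_{\ell\to0}\|\rho_\ell-\gamma_\ell\|_{L^\infty(\mathbb R^3)}=0.$$
Moreover, almost surely, for every $p>-3$,
$$\frac{S_p}{S_2^{p/2}}=\int|w|^p\gamma_\ell(w)\,dw+o(1),\qquad \zeta_p=hp+O\Big(\frac1{|\ln\ell|}\Big),\qquad D_p=3+O\Big(\frac1{|\ln\ell|}\Big),$$
whereas $S_p(\ell)=\infty$ for all $p\le-3$ and all small $\ell$.

## 2. Tools

We write $a\asymp b$ when $a/b$ lies between two positive constants. We use three standard facts.

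**(T1) Khintchine's inequality.** Let $Y_k$ be independent and centered, with $|Y_k|\le2$. Let $w_k$ be functions on a probability space, with values in $\mathbb R^m$ for some $m\le9$, and suppose $\sum\|w_k\|_\infty^2\le a^2$. Then $\mathbb E\|\sum Y_kw_k\|_s^s\le(Ca\sqrt s)^s$ for $s\ge2$.

Apply Markov's inequality at each integer $s\ge2$ with failure probability $4^{-s}$. It follows that, with probability at least $3/4$,
$$\Big\|\sum Y_kw_k\Big\|_s\le C'a\sqrt s\quad\text{for all }s\ge2.$$

**(T2) Talagrand's convex distance inequality [T].** If $A\subset\{\pm1\}^N$ and $\mathbb P(A)\ge1/2$, then the Euclidean distance satisfies
$$\mathbb P\big(\operatorname{dist}(\theta,\operatorname{conv}A)>4\sqrt t\big)\le2e^{-t}.$$

**(T3) Concentration on the cube [BLM, Chapter 5].** Let $\theta^{(k)}$ denote $\theta$ with its $k$-th sign flipped. If $F:\{\pm1\}^N\to\mathbb R$ satisfies $\sum_k|F(\theta)-F(\theta^{(k)})|^2\le a^2$ for all $\theta$, then $\mathbb P(|F-\mathbb EF|>2at)\le2e^{-t^2}$.

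We also use the following monotonicity from [CS]: for $p,q>0$, *$V_{q,p}\le1$, and $V_{q,p}$ is nonincreasing in each index*. Indeed, $\ln V_{q,p}$ is the divided difference at $1/p,1/q$ of the convex nonincreasing function $s\mapsto\ln\|f\|_{1/s}$.

## 3. Proof of Theorem 1

The main point is that, outside an event of probability $2e^{-t}$, the normalized increment is a subgaussian function plus a function bounded by $C\sqrt t$.

For $0<r\le1$ put
$$a_k=|v_k|\min(1,r|k|),\qquad \omega(r)^2=\sum_k a_k^2,\qquad \eta(r)=\frac{\max_ka_k}{\omega(r)}.$$
Parseval's identity gives, with absolute constants,
$$\sigma(\ell)^2=4\sum_{k\in\mathbb Z^3_+}|v_k|^2\Big(1-\frac{\sin\ell|k|}{\ell|k|}\Big)\asymp\omega(r)^2\qquad(r/2\le\ell\le r).\tag{4}$$

**Proposition 5.** There is an absolute constant $C_0$ with the following property. For $0<r\le1$ and $t\ge1$, on an event of probability at least $1-2e^{-t}$, we have for all $\ell\in[r/2,r]$ and all $s\ge2$
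$$\big\|(|X_\ell|-C_0\sqrt t)_+\big\|_s\le C_0\sqrt s,\qquad \|X_\ell\|_s\le C_0\sqrt s+C_0\sqrt t\,\eta(r)^{2/s}.\tag{5}$$

*Proof.* First truncate $v$ to the modes $|k|\le R$, keeping the numbers $\omega=\omega(r)$, $\eta=\eta(r)$ and $\sigma(\ell)$ of the full field. Split $v=v_{\rm lo}+v_{\rm hi}$ according to whether $|k|\le1/r$ or $|k|>1/r$. Let $\mathcal C$ be the convex set of sequences $z$ such that
$$r\|\nabla v_{\rm lo}^z\|_{L^s(\mathbb T^3)}+2\|v_{\rm hi}^z\|_{L^s(\mathbb T^3)}\le C\omega\sqrt s\quad\text{for all }s\ge2.$$
Two applications of (T1) give $\mathbb P(\theta\in\mathcal C)\ge1/2$ for a suitable absolute $C$. The left side dominates $\|\delta_\ell v^z\|_s$ for every $\ell\le r$.

By (T2), with probability at least $1-2e^{-t}$ we can write $\theta=z+z'$ with $z\in\mathcal C$ and $\|z'\|_{\ell^2}\le4\sqrt t$. Cauchy–Schwarz and Parseval give, for all $\ell\le r$,
$$\|\delta_\ell v^{z'}\|_\infty\le4\sum_k|z'_k|a_k\le16\sqrt t\,\omega,\qquad \|\delta_\ell v^{z'}\|_2\le16\sqrt t\,\eta\omega.$$
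Hence also $\|\delta_\ell v^{z'}\|_s\le16\sqrt t\,\eta^{2/s}\omega$. Together with (4), this proves (5) for the truncated field on an event $E_R$ of probability at least $1-2e^{-t}$.

The event that $E_R$ occurs for infinitely many integers $R$ also has probability at least $1-2e^{-t}$. The truncations converge in $L^2$ for every choice of signs. So on that event, Fatou's lemma along an almost everywhere convergent subsequence gives (5) for each $\ell$ and $s$. ∎

**Lemma 6.** Let $f\ge0$, $m_2=1$ and $M\ge e$. Suppose that $\|(f-M)_+\|_s\le C_0\sqrt s$ for all $s\ge2$. Then $V_{q,p}\ge c_{q,p}\Phi_{q,p}(M^2)$ for all $p,q>0$.

*Proof.* Constants here depend only on $p,q$. Let $q>p\ge2$. We have $m_p\ge1$, and $f\le2(f-M)$ wherever $f>2M$. Hence
$$m_q\le(2M)^{q-p}m_p+2^q\|(f-M)_+\|_q^q\le CM^{q-p}m_p.\tag{6}$$
This gives $V_{q,p}\ge cM^{-p}$. If $p\le\min(q,2)$, monotonicity gives $V_{q,p}\ge V_{q+2,2}\ge cM^{-2}$.

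By symmetry, only the case $p=q>2$ remains. Let $d\nu=f^p\,d\mu/m_p$. We have $\ln(f/M)\le f/M$ everywhere, and $\ln(f/M)\le-\frac12\ln M$ on $\{f\le\sqrt M\}$. By (6), $\int f\,d\nu\le CM$. Therefore
$$V_p=m_pM^{-p}\exp\Big(-p\int\ln\frac fM\,d\nu\Big)\ge c\,m_pM^{-p}\exp\Big(\frac p2\,\nu\{f\le\sqrt M\}\ln M\Big).\tag{7}$$
If $m_p\ge\ln M$, or if $M$ is bounded in terms of $p$, this proves the claim. Otherwise
$$\int_{f>\sqrt M}f^2\,d\mu\le m_pM^{-(p-2)/2}\le\frac12.$$
Hölder's inequality then gives $\int_{f\le\sqrt M}f^p\,d\mu\ge2^{-p/2}$, that is, $\nu\{f\le\sqrt M\}\ge2^{-p/2}/m_p$. Using $e^x\ge x$ in (7), we obtain $V_p\ge cM^{-p}\ln M$. ∎

*Proof of Theorem 1.* We may assume $C_0\ge e$. Apply Lemma 6 to $f=|X_\ell|$ with $M=C_0\sqrt t$. For $t\ge3$, with probability at least $1-2e^{-t}$,
$$V_{q,p}(\ell)\ge c_{q,p}\Phi_{q,p}(t)\quad\text{for all }\ell\in[r/2,r]\text{ and all }p,q>0.\tag{8}$$
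Take $r=2^{-j}$ and $t=2\ln j$. Then $t\asymp L$ on $[r/2,r]$, so the Borel–Cantelli lemma proves (2). Integrating the tail bound (8) at $r=\ell$ gives $\mathbb E\ln(1/V_{q,p})\le C_{q,p}$.

The remaining assertions follow from the identities
$$3-D_{q,p}=\frac{\ln(1/V_{q,p})}{\ln(1/\ell)},\qquad \zeta_p-\frac p2\zeta_2=\Big(1-\frac p2\Big)(3-D_{p,2}).\qquad∎$$

## 4. The extremal examples

Both examples are shear flows
$$v(x)=\Big(0,\ \sum_{j\ge j_0}\lambda_j^{-1/3}g_j(\lambda_jx_1),\ 0\Big).\tag{9}$$
Here $g_j$ is a real mean-zero trigonometric polynomial with $\|g_j\|_2=1$. The $\lambda_j$ are positive integers satisfying
$$\lambda_{j+1}>2\lambda_j\deg g_j,\qquad \ln\lambda_{j+1}/\ln\lambda_j\to1.\tag{10}$$
We take $j_0$ large enough that the first condition holds. These fields and all their randomizations are divergence free. In fact they are stationary weak solutions of the Euler equations.

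By (10), $\deg g_j=\lambda_j^{o(1)}$. Also, different blocks of (9) have disjoint frequencies, and so they receive independent signs. For any signs, Cauchy–Schwarz bounds the increment of the $j$-th block pointwise by
$$C\lambda_j^{-1/3}(\deg g_j)^{3/2}\min(1,\lambda_j\ell).\tag{11}$$
It also shows that (9) converges uniformly.

Summing (11) gives $\sigma(\ell)\le\ell^{1/3-o(1)}$. By (4), the first block with $\lambda_j\ge1/\ell$ gives $\sigma(\ell)\ge c\lambda_j^{-1/3}=\ell^{1/3+o(1)}$. Thus $\zeta_2\to2/3$.

We will use that, under $\mu$, the coordinate $n_1$ is uniform on $[-1,1]$ and independent of $x_1$.

### Proof of Theorem 2

The lower bound is Theorem 1. For the upper bound, we arrange that rare blocks have biased signs.

**The blocks.** Fix $\varphi\in C_c^\infty((0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac12,1]$. Let
$$G_N(\tau)=c_N\sum_{k\ge1}\varphi(k/N)\cos k\tau,$$
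where $c_N\asymp N^{-1/2}$ is chosen so that $\|G_N\|_2=1$. Poisson summation gives $|G_N(\tau)|\le C_A\sqrt N(1+N|\tau|)^{-A}$ for $|\tau|\le\pi$ and every $A$.

Put $B_N(\tau,\tau')=G_N(\tau)-G_N(\tau')$. With normalized measure on $\mathbb T^2$,
$$\int|B_N|^s\asymp N^{s/2-1}\qquad\text{for each }s>0.\tag{12}$$
The upper bounds follow from the decay of $G_N$. The lower bounds follow from the upper bounds, the identity $\int B_N^2=2$, and Hölder's inequality.

Take $\lambda_j=2^{j^2}$. For $2^d\le j<2^{d+1}$ take $g_j=G_{N_j}$, where $N_j=2^{\,j\bmod d}$. Then $\deg g_j\le j$ and (10) holds.

**Biased signs.** For such $j$, write $N=N_j$ and $\beta=\min(1,\sqrt{d/(8N)})$. Let $G_N^\theta$ be the randomized polynomial of the $j$-th block. Define an event $E_j$ as follows.

- If $\beta=1$, it is the event that all signs of the block are $+1$.
- If $\beta<1$, it is the event that $\|G_N^\theta-\beta G_N\|_s\le C\sqrt s$ for all $s\ge2$.

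Let $\mathbb P_\beta$ be the law under which the signs of the block, at most $2N$ in number, are independent with mean $\beta$. By (T1), $\mathbb P_\beta(E_j)\ge3/4$ for a suitable $C$. Moreover,
$$\mathbb E\Big(\frac{d\mathbb P_\beta}{d\mathbb P}\Big)^2\le(1+\beta^2)^{2N}\le e^{d/4}.$$
So Cauchy–Schwarz gives $\mathbb P(E_j)\ge\frac12e^{-d/4}$.

The events $E_j$ are independent. Each of the $d$ powers of two $N<2^d$ equals $N_j$ for at least $\lfloor2^d/d\rfloor$ indices $j\in[2^d,2^{d+1})$. Also
$$\sum_d d\exp\big(-\tfrac12e^{-d/4}\lfloor2^d/d\rfloor\big)<\infty.$$
Hence almost surely, for all large $d$ and every power of two $N<2^d$, there is $j\in[2^d,2^{d+1})$ such that $N_j=N$ and $E_j$ occurs. Fix such a realization.

For such a $j$ take $\ell=\pi/\lambda_j$, so that $L\asymp d$. The pair $(\tau,\tau')=(\lambda_jx_1+\pi n_1,\lambda_jx_1)$ is uniform on $\mathbb T^2$. By (11), the other blocks contribute at most $C2^{-j/2}$ to $\lambda_j^{1/3}|\delta_\ell u|$. Thus
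$$f:=\lambda_j^{1/3}|\delta_\ell u|=|\beta B_N+R|,\qquad \|R\|_s\le C\sqrt s\quad(s\ge2).$$
If $\beta=1$, then moreover $\|R\|_\infty\le C2^{-j/2}$. If $\beta<1$, then (12) gives
$$\int|\beta B_N|^s\asymp d^{s/2}/N.\tag{13}$$
We now choose $N$ according to $(q,p)$ and let $d\to\infty$. Below, $m_s$ denotes the moments of $f$.

**Case $\min(p,q)\le2$.** Take $d/16<N\le d/8$, so that $\beta=1$. The remainder $R$ is smaller than every power of $1/N$, so $m_s\asymp N^{s/2-1}$ for each $s>0$. With $s=\min(p,q)/2$, monotonicity gives
$$V_{q,p}\le V_{2s,s}=m_s^2/m_{2s}\asymp1/d.$$

**Case $q>p>2$.** Take $N\asymp d^{p/2}$. By (13), $m_p\le C$ and $m_q\asymp d^{(q-p)/2}$. Thus $V_{q,p}\le Cd^{-p/2}$.

**Case $q=p>2$.** Take $N\asymp d^{p/2}/\ln d$. By (13), $m_p\asymp\ln d$. The function $\Psi(x)=x^p\ln(e+\sqrt d/x)$ is increasing and satisfies $\Psi(2x)\le2^p\Psi(x)$. Hence $\Psi(f)\le2^p(\Psi(|\beta B_N|)+\Psi(|R|))$. We also have
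$$\Psi(x)\le x^p+\sqrt d\,x^{p-1},\qquad \Psi(x)\le(1+x^p)\ln(e+\sqrt d).$$
Use the first bound for $\beta B_N$ and the second for $R$. This gives $\int\Psi(f)\,d\mu\le C\ln d\le Cm_p$, and therefore
$$V_p=m_pd^{-p/2}\exp\Big(\frac p{m_p}\int f^p\ln\frac{\sqrt d}f\,d\mu\Big)\le Cd^{-p/2}\ln d.$$

In every case $V_{q,p}(\ell)\le C\Phi_{q,p}(L)$ along a sequence $\ell\to0$. ∎

### Proof of Theorem 3

As in an example in [NNS], we use high powers of the sine to create small values. Set
$$d_j=\lceil(\ln(j+1))^{1/4}\rceil,\qquad b_1=1,\qquad b_{j+1}=\lceil(1+1/d_j)b_j\rceil,\qquad\lambda_j=2^{b_j}.$$
Take $N_j=2d_j^2+1$ and $g_j=\sin^{N_j}/\|\sin^{N_j}\|_2$. Since $b_j\ge j$, condition (10) holds. Since $\|g_j\|_\infty\le\sqrt{2N_j}$, we have $|g_j|\le\sqrt{2N_j}\,|\sin|^{N_j}$.

For large $j$ put $d=d_j$, $\ell=1/\lambda_j$ and $W=\{i:|i-j|\le2d\}$. For $i\in W$ we have $|d_i-d|\le1$, and hence $d^2\le N_i\le3d^2$.

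Since $(1+\frac1{2d})^{2d}\ge2$, every $i\notin W$ satisfies $\lambda_i\le\ell^{-1/2}$ or $\lambda_i\ge\ell^{-2}$. By (11), these blocks contribute at most $\ell^{2/3-o(1)}$ to $|\delta_\ell u|$.

The blocks in $W$ carry $O(d^3)=o(\ln j)$ signs. All of them equal $+1$ with probability $j^{-o(1)}$. Along $j=\lfloor m^{3/2}\rfloor$ the windows $W$ are eventually disjoint, and these probabilities have infinite sum. So almost surely all signs in $W$ are $+1$ for infinitely many $j$. Consider such a $j$.

Let $J=\lceil2\pi\ell^{-1/d^2}\rceil$. For any $T>0$, the set
$$\{t\in[-T,T]:\operatorname{dist}(\lambda_it,\pi\mathbb Z)\le\pi/J\ \text{ for all }i\in W\}$$
has length at least $TJ^{-|W|}$. To see this, divide $\mathbb R/\pi\mathbb Z$ into $J$ equal arcs and partition $[0,T]$ according to the arcs containing the points $\lambda_it$. Then take the largest cell and subtract one of its points.

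Apply this to $x_1$ with $T=\pi$, and to $\ell n_1$ with $T=\ell$. We obtain a set of $\mu$-measure at least
$$\tfrac14J^{-2|W|}\ge\exp\Big(-Cd-\frac Cd\ln\frac1\ell\Big)=\ell^{o(1)}.$$
On this set, both $|\sin\lambda_ix_1|$ and $|\sin\lambda_i(x_1+\ell n_1)|$ are at most $\ell^{1/d^2}$ for all $i\in W$. The blocks in $W$ therefore contribute at most $Cd^2\ell$ there.

Thus $|\delta_\ell u|\le\ell^{2/3-o(1)}$ on a set of measure $\ell^{o(1)}$. For every $p<0$ this gives $S_p(\ell)\ge\ell^{2p/3+o(1)}$ along a sequence $\ell\to0$. ∎

## 5. Proof of Theorem 4

We use the Fourier approach to occupation densities, due to Berman [B]. Put
$$\psi_\ell(\xi)=\int e^{i\xi\cdot X_\ell}\,d\mu,\qquad \widehat\gamma_\ell(\xi)=\int_{\mathbb S^2}e^{-\xi\cdot\Gamma_{\ell,n}\xi/2}\,dn.$$
We will show that $\|\psi_\ell-\widehat\gamma_\ell\|_{L^1(\mathbb R^3)}\to0$ almost surely. Constants may depend on those in (H), and $\ell$ is below a small deterministic threshold.

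By (H) and (4), $\sigma(\ell)\asymp\ell^h$. Write
$$X_\ell=\sum_k\theta_kw_k,\qquad w_k=2\operatorname{Re}(c_ke^{ik\cdot x}),\qquad c_k=\frac{v_k(e^{i\ell k\cdot n}-1)}{\sigma(\ell)}.$$
For $\xi\in\mathbb R^3$ and $\Lambda\subset\mathbb Z^3_+$ define
$$\alpha_k=\|\xi\cdot w_k\|_\infty,\qquad \alpha=\sup_{k\in\Lambda}\alpha_k,\qquad A^2=\sum_{k\in\Lambda}\alpha_k^2,$$
$$Q(x,n)=\sum_{k\in\Lambda}(\xi\cdot w_k)^2,\qquad \bar Q(n)=2\sum_{k\in\Lambda}|\xi\cdot c_k|^2.$$
Since $Q-\bar Q=2\operatorname{Re}\sum_\Lambda(\xi\cdot c_k)^2e^{2ik\cdot x}$, orthogonality gives
$$\|Q-\bar Q\|_{L^2(\mu)}\le\alpha A.\tag{14}$$

**Step 1: concentration.** Let $\mathbb E_\Lambda$ denote expectation over the signs in $\Lambda$ only. We claim that
$$\mathbb P\big(|\psi_\ell(\xi)-\mathbb E_\Lambda\psi_\ell(\xi)|>C\alpha(1+A)t\big)\le4e^{-t^2}.\tag{15}$$
Flipping $\theta_k$ changes $\psi_\ell(\xi)$ by
$$-2i\theta_k\int e^{i\xi\cdot X_\ell}\,\xi\cdot w_k\,d\mu+O(\alpha_k^2).$$
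The functions $\xi\cdot w_k$, $k\in\Lambda$, are orthogonal in $L^2(\mu)$ with norms at most $\alpha$. By Bessel's inequality, the squares of these changes sum to at most $C(\alpha^2+\alpha^2A^2)$.

Condition on the signs outside $\Lambda$ and apply (T3) to the real and imaginary parts. This proves (15) for finite $\Lambda$. For infinite $\Lambda$, truncate the series; the truncations converge in $L^2(\mu)$ uniformly in the signs.

**Step 2: nondegeneracy.** If $\Lambda=\{|k|\ge K\}$ with $K\ge1/\ell$, then
$$\bar Q(n)\ge c|\xi|^2(K\ell)^{-2h}\quad\text{for all }n.\tag{16}$$
Fix $\epsilon_0\in(0,1)$, and call $k$ *resonant* if $\operatorname{dist}(\ell k\cdot n,2\pi\mathbb Z)\le\epsilon_0$. Some coordinate of $\ell n$ has size between $\ell/\sqrt3$ and $\ell$. Count along lattice lines in that coordinate direction. For $R\ge1/\ell$, the number of resonant $k$ with $|k|\le R$ is at most
$$CR^2\cdot R\ell\cdot(\epsilon_0/\ell+1)=CR^3(\epsilon_0+\ell).$$
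Summing over dyadic shells and using the upper bound in (H), we see that resonant modes contribute at most $C(\epsilon_0+\ell)K^{-2h}$ to $\sum_{|k|\ge K}|e\cdot v_k|^2$. For small $\epsilon_0$ and $\ell$, this is at most half the lower bound in (H). All other modes satisfy $|e^{i\ell k\cdot n}-1|\ge2\epsilon_0/\pi$. This proves (16).

Taking $K=1/\ell$ gives $\Gamma_{\ell,n}\ge cI$. By (4), also $\Gamma_{\ell,n}\le CI$. In particular, $\gamma_\ell$ is well defined and $0\le\widehat\gamma_\ell(\xi)\le e^{-c|\xi|^2}$.

**Step 3: a deterministic modulus of continuity.** Translation invariance gives $\|\delta_\ell u-\delta_{\ell'}u\|_2=\sigma(|\ell-\ell'|)$. Hence $\|X_\ell-X_{\ell'}\|_2\le2\sigma(|\ell-\ell'|)/\sigma(\ell)$. For every choice of signs it follows that
$$|\psi_\ell(\xi)-\psi_{\ell'}(\xi')|\le|\xi-\xi'|+C|\xi|\,(|\ell-\ell'|/\ell)^h.\tag{17}$$

**Step 4: large $\xi$.** Since $h<1/2$, we can choose $a\in(2,1/h)$ close to $1/h$ and $\varepsilon>0$ small so that
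$$b:=a(\tfrac32-\varepsilon)-2(1-ah)>3.$$
For $|\xi|\ge1$ put
$$K=|\xi|^a/\ell,\qquad\Lambda=\{|k|\ge K\},\qquad A_0=|\xi|(K\ell)^{-h}=|\xi|^{1-ah}\ge1.$$
By (H) and (16),
$$A\le CA_0,\qquad \bar Q\ge cA_0^2,\qquad \alpha\le CA_0K^{-3/2}\le C\ell^{3/2}\le1.$$
By (14) and Chebyshev's inequality, $\mu\{Q<\bar Q/2\}\le CK^{-3}$. Since $|\cos t|\le e^{-t^2/2}$ for $|t|\le1$, we get
$$|\mathbb E_\Lambda\psi_\ell(\xi)|\le\int\prod_{k\in\Lambda}|\cos(\xi\cdot w_k)|\,d\mu\le e^{-cA_0^2}+CK^{-3}\le C|\xi|^{-b}.$$
Now take $t=K^\varepsilon$ in (15). Since $A_0^2K^{-3/2+\varepsilon}\le|\xi|^{-b}$,
$$\mathbb P\big(|\psi_\ell(\xi)|>C|\xi|^{-b}\big)\le4\exp\big(-(|\xi|/\ell)^{2\varepsilon}\big).$$

Consider the region $2^{-j-1}\le\ell\le2^{-j}$, $2^i\le|\xi|\le2^{i+1}$. By (17), it contains a deterministic net of at most $C2^{Ci}$ points whose values approximate $\psi$ to within $2^{-bi}$ throughout the region. Moreover,
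$$\sum_{i,j\ge0}2^{Ci}\exp(-2^{2\varepsilon(i+j)})<\infty.$$
By the Borel–Cantelli lemma, only finitely many pairs $(i,j)$ are exceptional. So almost surely
$$|\psi_\ell(\xi)|\le C|\xi|^{-b}\quad\text{for all sufficiently small }\ell\text{ and all }|\xi|\ge1.\tag{18}$$

**Step 5: bounded $\xi$.** Let $|\xi|\le R$ and $\Lambda=\mathbb Z^3_+$. Then
$$A\le C_R,\qquad \alpha\le C_R\ell^{1-h}\le C_R\ell^{1/2},\qquad \bar Q=\xi\cdot\Gamma_{\ell,n}\xi.$$
We have $\mathbb E\psi_\ell(\xi)=\int\prod_k\cos(\xi\cdot w_k)\,d\mu$. Using $|\cos t-e^{-t^2/2}|\le Ct^4$ and (14), we obtain
$$|\mathbb E\psi_\ell(\xi)-\widehat\gamma_\ell(\xi)|\le C\alpha^2A^2+\alpha A\le C_R\ell^{1/2}.$$
By (15),
$$\mathbb P\big(|\psi_\ell(\xi)-\mathbb E\psi_\ell(\xi)|>C_R\ell^{1/4}\big)\le4\exp(-\ell^{-1/2}).$$
Both $\psi$ and $\mathbb E\psi$ satisfy (17). For $2^{-j-1}\le\ell\le2^{-j}$ and $|\xi|\le R$, a net of $C_R2^{Cj}$ points approximates them to within $2^{-j}$. The Borel–Cantelli lemma now shows that almost surely $\psi_\ell-\widehat\gamma_\ell\to0$ locally uniformly.

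Since $b>3$, (18) and dominated convergence give convergence in $L^1$. By Fourier inversion, $\rho_\ell$ exists and is continuous, and $\|\rho_\ell-\gamma_\ell\|_\infty\to0$.

**Step 6: moments.** Under (H) we have $\eta(r)\le Cr^{1-h}$. Use the second bound in (5) with $r=2^{-j}$ and $t=2\ln j$. It shows that almost surely $\limsup_{\ell\to0}\|X_\ell\|_s<\infty$ for all $s\ge2$.

Let $p>-3$, and let $F(w)$ be $|w|^p$ or $|w|^p\ln|w|$. Then $F$ is locally integrable on $\mathbb R^3$, and
$$\int F\,(\rho_\ell-\gamma_\ell)\,dw\to0.$$
Indeed, uniform convergence handles bounded sets, and the moment bounds handle the tails.

Since $cI\le\Gamma_{\ell,n}\le CI$, we have $\int|w|^p\gamma_\ell\,dw\asymp1$, and the corresponding logarithmic moment is bounded. Hence $S_p\asymp\ell^{hp}$ and $V_p\asymp1$. These are the stated estimates for $\zeta_p$ and $D_p$.

Finally, $\rho_\ell\ge c>0$ on the unit ball for small $\ell$. So $S_p(\ell)=\infty$ for $p\le-3$. ∎

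### Example: the Kolmogorov spectrum

Let $v_k=|k|^{-11/6}(e_k+ie_k')$, where $e_k,e_k'$ is an orthonormal basis of $k^\perp$. This field is divergence free. We have $|e\cdot v_k|^2=|k|^{-11/3}|P_ke|^2$, where $P_k$ is the orthogonal projection onto $k^\perp$. By the cubic symmetry of the lattice, (H) holds with $h=1/3$.

Convergence of Riemann sums gives, uniformly in $n$,
$$\ell^{-2/3}\sigma(\ell)^2\,\Gamma_{\ell,n}\longrightarrow\int_{\mathbb R^3}|y|^{-11/3}|e^{iy\cdot n}-1|^2P_y\,dy=c\int_{\mathbb S^2}|e\cdot n|^{2/3}P_e\,de.$$
Up to a common factor, the eigenvalue of this matrix along $n$ is $\int_0^1t^{2/3}(1-t^2)\,dt=\frac{18}{55}$, and its trace is $\frac{66}{55}$. Hence the eigenvalues of $\Gamma_{\ell,n}$ tend to $\frac3{11},\frac4{11},\frac4{11}$.

Let $Z_1,Z_2,Z_3$ be independent standard normal variables. By Theorem 4, almost surely, for every $p>-3$,
$$\lim_{\ell\to0}\frac{S_p(\ell)}{S_2(\ell)^{p/2}}=\mathbb E\Big(\frac{3Z_1^2+4Z_2^2+4Z_3^2}{11}\Big)^{p/2}.$$
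In particular, the flatness converges almost surely to $203/121$.

## References

[AP] J. Angst and G. Poly, *Variations on Salem–Zygmund results for random trigonometric polynomials. Application to almost sure nodal asymptotics*, arXiv:1912.09928.

[B] S. M. Berman, *Local times and sample function properties of stationary Gaussian processes*, Trans. Amer. Math. Soc. 137 (1969), 277–299.

[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[CS] A. Cheskidov and R. Shvydkoy, *Volumetric theory of intermittency in fully developed turbulence*, arXiv:2203.11060.

[EJV] C. Esser, S. Jaffard and B. Vedel, *Regularity properties of random wavelet series*, arXiv:2304.00811.

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[NNS] F. Nazarov, A. Nishry and M. Sodin, *Log-integrability of Rademacher Fourier series, with applications to random analytic functions*, arXiv:1301.0529.

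[SZ] R. Salem and A. Zygmund, *Some properties of trigonometric series whose terms have random signs*, Acta Math. 91 (1954), 245–301.

[T] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.
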